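\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\sh}[1]{\slashed{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}

\title{Heavy flavor-asymmetric pseudoscalar mesons on the light front\\ without moment reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Dyson-Schwinger approach, the leading Fock-state light front wave functions (LFWFs) of $D$, $B$ and $B_c$ mesons have been obtained by fitting an ansatz to a few Mellin moments. We replace the fit by an exact construction. The Landau-gauge Bethe-Salpeter equation with the regularized Qin-Chang interaction is turned into an explicit real equation for four proper-time densities, and each LFWF is a single integral of these densities along a ray. Under a condition on the quark propagators that published pole fits satisfy for all three mesons, we prove that the LFWFs exist, reproduce all Euclidean moments, are smooth for $0<x<1$, and are the pointwise limit of a geometrically convergent iteration. At fixed interaction we also prove that, as the meson mass $M$ grows, they converge to functions of $M(1-x)$ and $\vect{k}_T$. A power behavior at $x\to1$ is shown to obey a one-dimensional equation that contains no heavy mass. The work is analytic and reports no numerical solutions.
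\end{abstract}
\maketitle

\section{INTRODUCTION}

A heavy-light meson binds a quark whose mass comes mostly from the Higgs mechanism to one whose mass is generated by the strong interaction. Its light front wave functions (LFWFs) show how the two share momentum. They determine the distribution amplitude and the valence parts of the generalized parton distributions (GPDs) and transverse momentum dependent distributions (TMDs).

These LFWFs have been studied with light front Hamiltonians \cite{Tang,Wu} and algebraic models \cite{Almeida}. With the Dyson-Schwinger and Bethe-Salpeter equations (DS-BSEs), Shi, Liu, Du and Jia \cite{Shi} obtained them for $D$, $B$ and $B_c$. They found a duality: the LFWFs are narrow in $x$, as in heavy quarkonia, while the lighter quark shapes the transverse dependence. They computed Mellin moments up to an order between 5 and 8 and fitted a five-parameter function of $x$ at each $|\vect{k}_T|$. Serna, El-Bennich and Krein \cite{SEK} fitted another form to moments up to order 5, and a recent study of quarkonia uses moments up to order 7 \cite{Xu26}. Maximum-entropy inversion has also been used \cite{Gao}. However, finitely many moments give no bound on the value of an LFWF at a point. We also know of no proof that the Euclidean moments of this model belong to any distribution on $0\le x\le1$.

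Two direct methods exist. The Nakanishi representation \cite{Nakanishi} gives an equation for a weight function when the interaction and the propagators have spectral representations \cite{KW,KC,dPF}. The Gaussian term of the Qin-Chang interaction \cite{Qin} has none. Contour deformation combined with numerical analytic continuation has been demonstrated for a scalar model, including unequal masses and complex poles \cite{EFS}.

This paper gives an exact construction for the interaction of Ref.~\cite{Shi}, with all four Dirac structures and at any coupling strength. We write the Bethe-Salpeter amplitude as a superposition of Gaussians. Such proper-time representations are classical, and Radyushkin related them to transverse momentum dependence \cite{Rad}. Our contribution is the closed equation for the densities, together with the proof that every Euclidean solution arises from it and that the resulting LFWFs can be computed pointwise. The main observation is that gluon exchange shrinks both proper times by a common factor. We can therefore adapt an estimate from the theory of transfer operators \cite{Ruelle,Hennion} and the dilation argument of Aguilar and Combes \cite{AC}.

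Section~\ref{sec:BSE} derives the proper-time equation. Section~\ref{sec:LF} obtains the LFWFs from it. Section~\ref{sec:3d} treats the heavy-quark limit, the three-dimensional distributions and the end point $x=1$. Section~\ref{sec:con} summarizes the results and their limits.

\section{Bethe-Salpeter wave functions in proper-time form}\label{sec:BSE}

We use the Euclidean metric and units of GeV. The meson has momentum $P=Mv$ with $v=(\vect{0},i)$. The heavier line $f$ carries $p=k+\eta P$ and the lighter line $h$ carries $q=p-P$. With $l=k-k'$ and $\chi=S_f(p)\Gamma S_h(q)$, the BSE is $\Gamma=K_E\Gamma$, where
\begin{equation}\label{eq:BSE}
K_E\Gamma=-\!\int\!\frac{d^4k'}{(2\pi)^4}D(l^2)\Big(\delta_{\mu\nu}-\frac{l_\mu l_\nu}{l^2}\Big)\gamma_\mu\chi(k')\gamma_\nu .
\end{equation}
For the flavor-weighted Qin-Chang kernel \cite{Qin,XuYZ,Shi}, $D$ is a linear combination of Gaussians in $l$ and of
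\begin{equation}\label{eq:tail}
\frac{1-e^{-l^2/4m_t^2}}{l^2\ln(e^2-1+u^2)},\qquad u=1+\frac{l^2}{\Lambda_{\rm QCD}^2}.
\end{equation}
The coefficients will be arbitrary. The model includes a translationally invariant regularization at a scale $\Lambda$. We implement it by including in $D$ the factor $\int dt\,\vartheta(t)e^{-tl^2}$, where $\vartheta$ is smooth, has unit integral and is supported in $[t_0,2t_0]$. The value of $t_0=1/\Lambda^2>0$ is arbitrary.

For ${\rm Re}\,u\ge1/2$ the argument of the logarithm avoids the cut. It also stays a distance $1/4$ from unity, because $e^2-2+u^2$ is the product of $u\pm i\sqrt{e^2-2}$. So Eq.~(\ref{eq:tail}), like the Gaussians, is holomorphic and bounded in this half-plane. The regulator falls faster than any power along vertical lines. Laplace inversion then gives
\begin{equation}\label{eq:d}
D=\int_0^\infty\! dt\,d(t)e^{-tl^2},\qquad \frac{D}{l^2}=\int_0^\infty\! dt\,t\bar d(t)e^{-tl^2},
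\end{equation}
with $\bar d(t)=t^{-1}\int_0^t dt'd(t')$. The function $d$ is real and smooth, vanishes for $t<t_0$, and decays exponentially with all its derivatives.

For each propagator $S=-i\sh{p}\sigma_V+\sigma_S$ we assume
\begin{align}\label{eq:H}
\sigma_{S,V}(p^2)&=\int_0^\infty d\alpha\,\varsigma_{S,V}(\alpha)e^{-\alpha p^2},\nonumber\\
|\partial_\alpha^m\varsigma_{S,V}|&\le C_me^{-\mu^2\alpha}\quad(m=0,1,\dots),
\end{align}
with constants $\mu=\mu_f,\mu_h$ that obey
\begin{equation}\label{eq:thr}
M<\mu_f+\mu_h .
\end{equation}
We take $0<\eta<1$ with $\eta M<\mu_f$ and $\lambda_0\equiv(1-\eta)M<\mu_h$.

A sum of complex-conjugate poles $\sum_i z_i/(i\sh{p}+m_i)$ satisfies Eq.~(\ref{eq:H}) with $\mu^2=\min_i{\rm Re}\,m_i^2$. The fits to Qin-Chang propagators in Table~2 of Ref.~\cite{Serna20}, which are used in Ref.~\cite{SEK}, have lowest poles $0.503+0.258i$, $1.822+0.273i$ and $5.254+0.466i$ for $u$, $c$ and $b$. They give $\mu_f+\mu_h=2.23$, $5.67$ and $7.03$ for $D$, $B$ and $B_c$. These exceed the meson masses $1.868$, $5.279$ and $6.275$.

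We now choose variables that stay finite for a heavy quark. Let $\eps=1/M$ and
\begin{equation}
X=\eps(p^2+M^2)=\eps q^2+2v\cdot q,\qquad Y=q^2 .
\end{equation}
With $e_1=-i\eps\sh{p}$ and $e_2=i\sh{q}$, the general pseudoscalar amplitude is
\begin{equation}
\Gamma=\sum_{a,b=0,1}\Gamma_{ab}(X,Y)\,(e_1)^a(e_2)^b\,i\gamma_5,
\end{equation}
and likewise for $\chi$. Since $e_1^2=1-\eps X$ and $e_2^2=-Y$, we have $\chi_{ab}=\sum F_{aa'}G_{bb'}\Gamma_{a'b'}$ with
\begin{align}\label{eq:FG}
F&=\begin{pmatrix}\sigma_S^f&(1-\eps X)M\sigma_V^f\\ M\sigma_V^f&\sigma_S^f\end{pmatrix},\nonumber\\
G&=\begin{pmatrix}\sigma_S^h&-Y\sigma_V^h\\ \sigma_V^h&\sigma_S^h\end{pmatrix}.
\end{align}
We look for densities on the quadrant $y=(\tau,\beta)\ge0$ such that
\begin{equation}\label{eq:rep}
\Gamma_{ab}=\!\int\! d^2y\,\rho_{ab}(y)e^{-\Phi},\quad \chi_{ab}=\!\int\! d^2y\,\varrho_{ab}(y)e^{-\Phi},
\end{equation}
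where $\Phi=\tau X+\beta Y$. Their existence is proved in Sec.~\ref{sec:LF}. Completing the square gives $\Phi=s(\ell^2+\omega^2)$, with
\begin{equation}\label{eq:vars}
s=\beta+\eps\tau,\qquad \omega=\tau/s,\qquad \ell=q+\omega v .
\end{equation}
We also set $x=\beta/s=1-\eps\omega$ and $\bar x=1-x$, so that $p=\ell+xP$.

By Eq.~(\ref{eq:H}), $F$ and $G$ act on densities by convolution in $\tau$ and $\beta$ respectively. Each $\sigma$ corresponds to a smooth function. Each $X\sigma^f$ or $Y\sigma^h$ corresponds to a smooth function plus a multiple of $\delta(\tau)$ or $\delta(\beta)$.

To find the action of gluon exchange, define
\begin{equation}
N=s+t,\quad r=\frac tN,\quad \bar r=\frac sN,\quad g=\frac{e^{-\tau^2/N}}{(4\pi N)^2}.
\end{equation}
For any polynomial $\mathcal{O}$ in the loop momentum, Gaussian integration gives
\begin{equation}\label{eq:gauss}
\int\frac{d^4k'}{(2\pi)^4}e^{-tl^2-\Phi(k')}\mathcal{O}=g\,e^{-r\Phi(k)}\langle\mathcal{O}\rangle .
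\end{equation}
In the average, $\ell'=r\ell+z$ and $l=\bar r\ell-z$, where $z$ is a centered Gaussian vector with $\langle z_\mu z_\nu\rangle=\delta_{\mu\nu}/2N$. The exchange thus sends $y$ to $ry$ and leaves $x$ unchanged.

Let $T=\frac12[\sh{v},\sh{\ell}]$, so that $e_1e_2=\frac12(X+\eps Y)+T$. For a vector $A$ independent of $k'$,
\begin{align}
\langle\sh{l}\sh{A}\sh{l}\rangle&=\bar r^2\big[2(A\cdot\ell)\sh{\ell}-\ell^2\sh{A}\big]-\sh{A}/N,\nonumber\\
\langle\sh{l}\,T'\sh{l}\rangle&=\big(3\bar r/N-r\bar r^2\ell^2\big)T .
\end{align}
The $t$-dependence of $ge^{-r\Phi}$ is $N^{-2}e^{-rs\ell^2}$, and $\partial_t(rs)=\bar r^2$. Integration by parts in $t$ therefore replaces $c(t)\bar r^2\ell^2$ by $\partial_tc-2c/N$. Moving $\gamma_5$ to the right cancels the sign in Eq.~(\ref{eq:BSE}). With $\gamma_\mu\sh{A}\gamma_\mu=-2\sh{A}$ and $\gamma_\mu T\gamma_\mu=0$, we find
\begin{align}\label{eq:table}
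1&\mapsto3d,\qquad T\mapsto r(d-2\bar d)T,\qquad \sh{l}\mapsto-3d\,\sh{w}/N,\nonumber\\
\sh{A}&\mapsto-(d+r\bar d)\sh{A}-2r\bar d\,(A\cdot w)\sh{w}/N .
\end{align}
Here $w=s\ell=\eps\tau p+\beta q$. Each left side multiplies $e^{-\Phi}$, and each right side stands under $\int dt\,ge^{-r\Phi}$.

Finally we use $p'=p-l$, $q'=q-l$, $-i\sh{w}=\tau e_1-\beta e_2$ and
\begin{equation}
2\eps p\cdot w=sX+\eps\Phi-2\tau,\qquad 2q\cdot w=sY+\Phi .
\end{equation}
For a function $\chi$ with density $\varrho$, write $R[c]\chi=\int d^2y\,\varrho\int dt\,c\,e^{-r\Phi}$. The BSE becomes
\begin{align}\label{eq:main}
\Gamma_{11}&=R[gr(d-2\bar d)]\chi_{11},\nonumber\\
\Gamma_{00}&=R[3gd]\big(\chi_{00}+\tfrac{X+\eps Y}{2}\chi_{11}\big)-\tfrac{X+\eps Y}{2}\Gamma_{11},\nonumber\\
\Gamma_{10}&=R[g(\tau U-d-r\bar d)]\chi_{10}-R[g\tau V]\chi_{01},\nonumber\\
\Gamma_{01}&=R[g(\beta V-d-r\bar d)]\chi_{01}-R[g\beta U]\chi_{10},
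\end{align}
where
\begin{align}
U&=\big[3\eps d-r\bar d\,(sX+\eps\Phi-2\tau)\big]/N,\nonumber\\
V&=\big[3d-r\bar d\,(sY+\Phi)\big]/N .
\end{align}

The remaining factors of $\Phi$, $X$ and $Y$ are removed by three identities, valid for $c=c(y,t)$:
\begin{align}
R[r\bar r\Phi c]\chi&=R[\partial_t(tc)]\chi,\label{eq:R1}\\
XR[rc]\chi&=R[c](X\chi)+R\big[\partial_\tau c+\tfrac{\eps}{s}\partial_t(tc)\big]\chi,\label{eq:R2}\\
YR[rc]\chi&=R[c](Y\chi)+R\big[\partial_\beta c+\tfrac1s\partial_t(tc)\big]\chi .\label{eq:R3}
\end{align}
They follow by partial integration, because $-t\partial_t$, $-\partial_\tau$ and $-\partial_\beta$ multiply $e^{-r\Phi}$ by $r\bar r\Phi$, $rX-\eps r\bar r\Phi/s$ and $rY-r\bar r\Phi/s$ respectively. Equation~(\ref{eq:main}) is then a linear equation with real coefficients,
\begin{equation}\label{eq:K}
\rho=K\rho .
\end{equation}
As a check, at $\tau=0$ the $\chi_{01}$ term reduces to $R[-3gr(d-\bar d)]$. This vanishes for a free gluon ($d$ constant), as the one-loop vector self-energy must in Landau gauge.

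\section{From proper-time densities to light front wave functions}\label{sec:LF}

The leading Fock state is described by two functions $\psi_0$ and $\psi_1$, with $|l_z|=0$ and $1$. They are the projections of ${\rm Tr}[\gamma^+\gamma_5\chi]$ and ${\rm Tr}[\sigma^{+i}k_{Ti}\gamma_5\chi]/\vect{k}_T^2$ onto the light front \cite{Shi}. In Euclidean space they are defined through their moments. Taking the traces and writing $\hat x=p^+/P^+$, we have
\begin{align}\label{eq:mom}
&\int_0^1dx\,x^m\psi_i(x,\vect{k}_T^2)=\frac{\eps\cN}{\pi}\int dk_3dk_4\,\hat x^m\,\Xi_i,\nonumber\\
&\Xi_0=\hat x\chi_{10}+M(1-\hat x)\chi_{01},\qquad \Xi_1=-\chi_{11}.
\end{align}
Here $\cN$ is a common normalization constant, and the sign of $\psi_1$ is a convention.

\head{Theorem 1.}Assume Eqs.~(\ref{eq:H}) and (\ref{eq:thr}), and let $\Gamma$ be a square-integrable pseudoscalar solution of the BSE.

(i) $\Gamma$ and $\chi$ have the form (\ref{eq:rep}), with distributions $\rho,\varrho$ that are smooth for $\tau,\beta>0$, and $\rho=K\rho$.

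(ii) For each $\vect{k}_T$, exactly one pair of distributions supported in $[0,1]$ has the moments (\ref{eq:mom}) for all $m$. On $0<x<1$ they are the smooth functions
\begin{align}\label{eq:psi}
\psi_0&=\cN\!\int_0^\infty\!ds\,e^{-s(\vect{k}_T^2+\omega^2)}\big[x\varrho_{10}+\omega\varrho_{01}\big](s\omega,sx),\nonumber\\
\psi_1&=-\cN\!\int_0^\infty\!ds\,e^{-s(\vect{k}_T^2+\omega^2)}\varrho_{11}(s\omega,sx),
\end{align}
where $\omega=M(1-x)$.

(iii) Suppose the eigenvalue 1 of $K_E$ is simple, and fix any $0<\kappa<1$. Let $\Pi$ be a polynomial with $\Pi(1)=1$ that vanishes, with algebraic multiplicity, at the finitely many other eigenvalues of $K_E$ of modulus at least $\kappa$. Let $\rho^{(0)}$ be smooth with compact support in $\tau,\beta>0$. Then the LFWFs built from $K^m\Pi(K)\rho^{(0)}$ converge to a multiple of $\psi_i$ with error $O(\kappa^m)$. The convergence is uniform in $\vect{k}_T$ and on compact subsets of $0<x<1$, with all derivatives. The multiple is nonzero unless $\rho^{(0)}$ lies in a certain hyperplane.

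\medskip
If 1 is the dominant eigenvalue, plain iteration ($\Pi=1$) thus converges pointwise on the light front at the geometric rate of the usual Euclidean iteration.

The proof has six steps. Constants in Steps 1--3 and the operator bounds in Step 5 are uniform as $\eps\to0$ whenever the bounds on the heavy propagator are. This will be used in Sec.~\ref{sec:3d}.

\head{Step 1: weights.}Choose $\lambda_1,\lambda_2$ with
\begin{equation}
\max(0,M-\mu_f)<\lambda_1<\lambda_0<\lambda_2<\mu_h .
\end{equation}
In all estimates we multiply the densities by $e^W$, where $W=\lambda_2^2\beta-(2\lambda_1-\eps\lambda_1^2)\tau$. The propagator densities then decay exponentially with all derivatives. The factor $e^{-\Phi}$ becomes $e^{-\Phi-W}$, and for real $k$
\begin{equation}\label{eq:RePhi}
{\rm Re}\,(\Phi+W)\ge sk^2+c_0|y|,\qquad |y|=\tau+\beta .
\end{equation}
Here and below $c_0$ and $C$ denote positive constants. Each coefficient in $R[\,\cdot\,]$ acquires a factor $e^{-\bar rW}$, which turns $g$ into $e^{-s^2\cM^2/N}/(4\pi N)^2$, with
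\begin{equation}\label{eq:M2}
\cM^2=(\omega-\lambda_1)^2+x(\lambda_2^2-\lambda_1^2)\ge c_0(1+\omega^2).
\end{equation}

Let $\cC$ be the class of weighted coefficients that vanish for $t<t_0$ and obey
\begin{equation}\label{eq:class}
|c(y,t)|\le CN^{-2}e^{-c_0|y|^2/N},
\end{equation}
also after any number of applications of $s\partial_\tau$, $s\partial_\beta$, $\tau\partial_\tau$ and $t\partial_t$. The class contains $gd$ and $g\bar d$ and their $\tau$- and $\beta$-derivatives. It is preserved under multiplication by $r$, by $x$, and by any polynomial of degree at most two in $y$ divided by $N$. We put $\varpi=s/(1+s)$.

\head{Step 2: the terms of $K$.}We claim that $K$ is a finite sum of terms, each a convolution with a product measure $m_1(d\tau)m_2(d\beta)$ followed by some $R[c]$. Each $m_i$ is a delta function at zero or is \emph{regular}, meaning a smooth exponentially decaying function. Each term is of one of five types:
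\begin{enumerate}
\item[(a)] $c\in\cC$ and $m_2$ is regular;
\item[(b)] $c\in\varpi\cC$;
\item[(c)] $c\in\eps\cC$ and $m_1$ is regular;
\item[(d)] $c\in(\eps/s)\cC$ and both $m_i$ are regular;
\item[(e)] $c\in\cC$ and the term maps some $\rho_{a1}$ to some $\rho_{a'0}$.
\end{enumerate}

By Eq.~(\ref{eq:FG}), $m_1$ is regular in $\chi_{1b}$ and $m_2$ is regular in $\chi_{a1}$. So $X\chi_{1b}$ and $Y\chi_{a1}$ are still convolutions of the stated kind. In $\chi_{a0}$, the factor $\delta(\beta)$ occurs only together with $\rho_{a'1}$. We now go through Eq.~(\ref{eq:main}).

The terms $\chi_{00}\to\Gamma_{00}$ and $\chi_{10}\to\Gamma_{10}$ are of type (a) or (e). For the second we use Eqs.~(\ref{eq:R1}) and (\ref{eq:R2}), with $\eps\tau/N=\bar x\bar r$.

The terms $\chi_{10}\to\Gamma_{01}$ carry a factor $\beta$ and are of type (b). The exception is the one with $\eps\beta\Phi/N=\eps x\bar r\Phi$, which is of type (c) by Eq.~(\ref{eq:R1}).

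In the terms with $\chi_{01}$, we treat $\beta\Phi/N=x\bar r\Phi$ by Eq.~(\ref{eq:R1}) and $sY$ by Eq.~(\ref{eq:R3}). For $\tau\Phi/N$ we split $\chi_{01}$ in two. On the part that contains $\eps XM\sigma_V^f$, the factor $\eps$ again gives $\bar x\bar r\Phi$. On the rest $m_1$ is regular, so we write $\tau\Phi=\tau^2X+\tau\beta Y$ and use Eqs.~(\ref{eq:R2}) and (\ref{eq:R3}). Every factor $1/s$ is cancelled by $s$, $\eps\tau$ or $\beta$. Terms in which $Y$ ends up on $\chi_{01}$ carry a factor $s$ or $\beta$ and are of type (b). The others are of type (a).

In the terms with $\chi_{11}$, we apply Eqs.~(\ref{eq:R2}) and (\ref{eq:R3}) to $(X+\eps Y)\Gamma_{11}$. Those with $\eps Y\chi_{11}$ are of type (c), those with $\eps/s$ are of type (d), and the others are of type (a). This proves the claim.

\head{Step 3: contraction.}Fix $\nu\ge3$. Let $B$ be the space of four-component $C^n$ test functions on the closed quadrant without its origin, with norm
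\begin{equation}\label{eq:norm}
\|\varphi\|=\max_{a,b,\,|m|\le n}\zeta^bL^{-|m|}\sup_y\varpi^{\nu+|m|}|\partial^m\varphi_{ab}| .
\end{equation}
We require the weighted derivatives to vanish at the origin and at infinity. Densities will lie in the dual space $B'$, and $K$ is defined through its transpose $K^T$. We show that for each $\delta>0$ there are constants $\zeta,n,L$ and a set $Q=\{s\ge s_1,\,|y|\le y_1\}$, with $s_1>0$, such that
\begin{equation}\label{eq:LY}
\|K^T\varphi\|\le\delta\|\varphi\|+C\|\varphi\|_{C^{n-1}(Q)} .
\end{equation}

A term of $K^T$ sends $\varphi$ to
\begin{equation}
\int m_1(d\tau')m_2(d\beta')\int dt\,c(\tilde y,t)\,\varphi(r\tilde y),\quad \tilde y=y+y',
\end{equation}
with $r$ evaluated at $\tilde y$. We differentiate using $t/s$ as the integration variable, so that $r$ is held fixed. A derivative that falls on $\varphi$ gives a factor $r$. One that falls on $c\,dt$ gives $1/s$ times a coefficient of the same class, and $1/s\le1/\varpi$ is absorbed by the weight. The weights at $\tilde y$ and $r\tilde y$ are related by
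\begin{equation}
\frac{\varpi(\tilde y)}{\varpi(r\tilde y)}\le1+\frac1{t_0},\qquad
\frac{r\varpi(\tilde y)}{\varpi(r\tilde y)}=1-\bar r\varpi(\tilde y)\equiv\theta<1 .
\end{equation}
Also $\varpi(y)\le\varpi(\tilde y)$. Consider the contribution to the norm in which $i$ of the $|m|$ derivatives fall on $\varphi$. Apart from the ratio of the factors $\zeta^b$, it is at most
\begin{equation}\label{eq:piece}
(1+1/t_0)^\nu L^{i-|m|}\,\|\varphi\|\,\sup_y\int\theta^{\,i}\,d\Omega_y,
\end{equation}
where
\begin{equation}
d\Omega_y=|m_1m_2|(dy')\Big[\frac{\varpi(y)}{\varpi(\tilde y)}\Big]^\nu|c(\tilde y,t)|\,dt .
\end{equation}
For $i=|m|$ this $c$ is the undifferentiated coefficient, so it does not depend on $n$.

Equation~(\ref{eq:class}) gives $\int dt\,|c|\le C/(1+|\tilde y|^2)$ for $c\in\cC$. For types (a)--(d) we have the stronger bound
\begin{equation}\label{eq:mass}
\int d\Omega_y\le\frac{C\varpi(y)}{1+|y|^2}.
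\end{equation}
For (b) this is immediate. For the others it suffices to take $s\le1$ and use $\varpi(y)/\varpi(\tilde y)\le\varpi(y)+s/(s+s')$, with $s'=\beta'+\eps\tau'$. The first summand contributes at most $C\varpi^{\nu-1}$. For (a) and (c) the second contributes at most $C\int ds'[s/(s+s')]^\nu=O(s)$. For (d) it contributes at most $C\int ds'\,s's^\nu/(s+s')^{\nu+1}=O(s)$.

We now choose the constants in order. First, terms of type (e) send $\varphi_{a'0}$ to $\varphi_{a1}$ and gain a factor $\zeta$. We choose $\zeta$ so that their parts with $i=|m|$ are small. The other terms lose at most $1/\zeta$.

Next take types (a)--(d) with $i=|m|$. By Eqs.~(\ref{eq:class}) and (\ref{eq:mass}), they are as small as we wish when $s$ is small or when $|y|$, $|y'|$ or $t$ is large. In the remaining region $r\tilde y$ lies in a set $Q$, and $\theta\le\theta_0<1$. For $|m|<n$ this region gives the last term of Eq.~(\ref{eq:LY}). For $|m|=n$ it carries the factor $\theta_0^n$, which we make small by choosing $n$.

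Last, all parts with $i<|m|$ carry a factor $1/L$, and we choose $L$ large. This proves Eq.~(\ref{eq:LY}). The same bounds hold for $\nu=2$. Applied to compactly supported $\varphi$, which are dense in $B$, they show that $K^T$ preserves the vanishing conditions.

\head{Step 4: comparison with the Euclidean problem.}We use two standard facts \cite{Hormander}. If $\|\varphi\|\le C\|A\varphi\|+\|J\varphi\|$ with $J$ compact, then $A$ has closed range and finite-dimensional kernel. The index of such operators is locally constant. Restriction from $B$ to $C^{n-1}(Q)$ is compact by the Arzel\`a-Ascoli theorem. Hence $z-K^T$ and $z-K$ are Fredholm of index zero for all $|z|>\delta$, since they are invertible for large $|z|$.

Let $E$ be the space of square-integrable pseudoscalar amplitudes. The operator $K_E$ is compact on $E$, because $D$ is integrable and square-integrable and $S_f\otimes S_h$ is bounded and tends to zero at large $k$. By Eq.~(\ref{eq:RePhi}),
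\begin{equation}\label{eq:expnorm}
\|e^{-\Phi-W}\|\le C(1+k^2)^{-\nu}.
\end{equation}
So Eq.~(\ref{eq:rep}) defines a bounded map $\cL:B'\to E$. Section~\ref{sec:BSE} shows $\cL K=K_E\cL$ on point masses. At each $k$ this is an identity between two test functions, so it holds on all of $B'$.

The map $\cL$ is injective. The four Dirac structures are independent for $\vect{k}\ne0$, and $(X,Y)$ is an invertible complex affine function of $(k^2,k_4)$. If $\cL\rho$ vanishes on an open set of $k$, the Laplace transform of $\rho$ therefore vanishes identically, by analyticity. The exponentials span a dense subspace of $B$, by polynomial approximation in $e^{-\tau}$ and $e^{-\beta}$. Thus $\rho=0$.

The range of $\cL$ is dense. If an amplitude is orthogonal to the images of all point masses, its four Dirac traces have vanishing Fourier-Laplace transform in $(k_4,k^2)$, so it is zero.

Put $A=(z-K)^m$ and $A_E=(z-K_E)^m$ with $|z|>\delta$. Both $\cL$ and $\cL^T$ are injective, and both indices vanish. Hence
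\begin{align}
\dim\ker A&\le\dim\ker A_E=\dim\ker A_E^T\nonumber\\
&\le\dim\ker A^T=\dim\ker A .
\end{align}
So $K$ and $K_E$ have the same spectrum in $|z|>\delta$, and $\cL$ identifies their generalized eigenspaces. In particular $\Gamma=\cL\rho$ with $\rho=K\rho$. By injectivity, $\rho$ does not depend on $\nu$ or $n$.

\head{Step 5: smoothness.}Let $\mathcal{U}_\xi$ be the dilation $y\mapsto\xi y=(\xi_1\tau,\xi_2\beta)$, with $\xi$ near $(1,1)$. Conjugating a term of $K$ by it rescales $m_1$ and $m_2$. It also replaces $c(y,t)$ by $\gamma\,c(\xi y,\gamma t)$, where $\gamma=\xi_1\bar x+\xi_2x$. Derivatives in $\xi$ are built from $\tau\partial_\tau$, $\beta\partial_\beta=xs\partial_\beta$, $t\partial_t$ and multiplication by $x$, which all preserve $\cC$. So $K_\xi=\mathcal{U}_\xi K\mathcal{U}_\xi^{-1}$ is smooth in $\xi$ in operator norm. The same holds for the map $\rho\mapsto\varrho$.

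Let $\mathcal{P}$ be the spectral projection of $K$ at 1. It is a contour integral of the resolvent, so $\mathcal{P}_\xi=\mathcal{U}_\xi\mathcal{P}\mathcal{U}_\xi^{-1}$ is smooth too. It has finite rank and is weak-$*$ continuous. Smooth densities of compact support in the open quadrant are weak-$*$ dense, so $\rho=\mathcal{P}\rho^{(0)}$ for one of them. Hence $\mathcal{U}_\xi\rho=\mathcal{P}_\xi\mathcal{U}_\xi\rho^{(0)}$ is smooth in $\xi$. This means that $\rho$ and $\varrho$ stay in $B'$ under any product $\mathcal{D}$ of the operators $\tau\partial_\tau$ and $\beta\partial_\beta$.

Now take a unit box in $(\ln\tau,\ln\beta)$. A test function supported there, with bounded derivatives in these variables, has norm at most $C\varpi^\nu(1+\varpi/\tau+\varpi/\beta)^n$. Sobolev embedding on the box shows that $\rho$ and $\varrho$ are smooth, with
\begin{equation}\label{eq:point}
|\mathcal{D}(e^W\varrho)|(s\omega,sx)\le C\,\frac{\varpi^\nu}{s^2}\Big(1+\frac1\omega+\frac1x\Big)^{n+2}.
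\end{equation}
The constant is controlled by the $B'$ norms of finitely many such derivatives of $\rho$. This proves (i).

\head{Step 6: projection and iteration.}We have $\hat x=x+\ell^+/P^+$. Positive powers of $\ell^+$ average to zero in the $(3,4)$ plane, so
\begin{equation}
\int\frac{dk_3dk_4}{\pi}\,\hat x^me^{-\Phi}=\frac{x^m}{s}\,e^{-s(\vect{k}_T^2+\omega^2)} .
\end{equation}
For $\nu$ large, Eq.~(\ref{eq:expnorm}) lets us exchange this integral with the pairing against $\varrho$. For any $H\in C^n[0,1]$, the weighted test function $H(x)s^{-1}e^{-s(\vect{k}_T^2+\cM^2)}$ lies in $B$, with norm at most $C\|H\|_{C^n}$. Pairing $\varrho$ with it defines distributions on $[0,1]$ that have the moments (\ref{eq:mom}). They are unique because polynomials are dense. Since $d^2y=Ms\,ds\,dx$, they are given by Eq.~(\ref{eq:psi}) in the open interval. There they are smooth by Eq.~(\ref{eq:point}). This proves (ii).

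For (iii), take $\delta<\kappa'<\kappa$ such that no eigenvalue lies in $\kappa'\le|z|<\kappa$. Then
\begin{equation}
[K^m\Pi(K)-\mathcal{P}]\rho^{(0)}=\oint_{|z|=\kappa'}\frac{dz}{2\pi i}\frac{z^m\Pi(z)}{z-K}\rho^{(0)} .
\end{equation}
Apply $\mathcal{U}_\xi$ and differentiate in $\xi$. Every $\mathcal{D}$-derivative of the left side is then seen to be $O(\kappa^m)$ in $B'$. Equations~(\ref{eq:point}) and (\ref{eq:psi}) give the claim. The exceptional hyperplane is $\mathcal{P}\rho^{(0)}=0$. \hfill$\square$

\section{Three-dimensional parton distributions and the heavy-light duality}\label{sec:3d}

The heavy mass enters Eq.~(\ref{eq:main}) only through $\eps$ and $F$, and the equation has a finite limit at $\eps=0$. Scaling in $M(1-x)$ has long been expected from heavy-quark symmetry \cite{CZL}. We can now prove it pointwise for solutions of the BSE.

Keep $D$, $S_h$ and the $\lambda_i$ fixed. Suppose that, as $M\to\infty$, the weighted $\tau$-densities of $\sigma_S^f$ and $M\sigma_V^f$ converge, and that each of their derivatives has a uniform exponential bound. This holds, for example, for poles at $m_i=M+{\rm const}$ with fixed residues.

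\head{Theorem 2.}Under these assumptions, let $\Gamma_M$ be solutions of unit norm in $E$ for a sequence $M\to\infty$, and set $\cN=1$. For each $\nu\ge3$ there are $n$ and $C$ such that, for all large $M$,
\begin{equation}\label{eq:unif}
|\psi_i(x,\vect{k}_T^2)|\le C\,\frac{(1+1/\omega+1/x)^{n+2}}{(1+\omega^2+\vect{k}_T^2)^{\nu-3/2}} .
\end{equation}
Along a subsequence,
\begin{equation}\label{eq:limit}
\psi_i(1-\omega/M,\vect{k}_T^2)\to\Psi_i(\omega,\vect{k}_T^2),
\end{equation}
where $\Psi_i$ is given by Eq.~(\ref{eq:psi}) with $x=1$, for a solution of the equation at $\eps=0$. The convergence is uniform on compact sets of $\omega>0$, also after differentiating in $\vect{k}_T$ and multiplying by powers of $\vect{k}_T$. If the solution at $\eps=0$ is unique up to a factor, the whole sequence converges after a choice of phases.

\head{Proof.}On the integration contour, $S_f$ is uniformly bounded and converges locally uniformly, while $S_h=O(1/|k|)$. So $K_E$ converges in norm to a compact operator. A subsequence of $\Gamma_M$ therefore converges in $E$ to a solution at $\eps=0$. If that solution is unique, the whole sequence converges up to phases.

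Let $|\rho|_0$ be the $L^2$ norm of $\cL\rho$ on $|k|\le1$. We claim that, uniformly for small $\eps$,
\begin{equation}\label{eq:apriori}
\|\rho\|_{B'}\le C\big(\|(1-K)\rho\|_{B'}+|\rho|_0\big).
\end{equation}
If not, there are $\eps_m\downarrow0$ and $\rho_m$ of unit norm for which the bracket tends to zero. The norm (\ref{eq:norm}) increases with $\eps$, so the $\rho_m$ are bounded in the dual norm belonging to $\eps_1$. The proof that $\cL$ is injective also holds at $\eps=0$. Hence $\rho_m\to0$ weak-$*$.

Choose $\varphi_m$ of unit norm with $\langle\rho_m,\varphi_m\rangle\ge1/2$. For small $\eps$ the sets $Q$ lie in one compact set $Q_0$ on which $\beta>0$. We may assume that $\varphi_m$ converges in $C^{n-1}(Q_0)$. Fix $m'$ and apply Eq.~(\ref{eq:LY}) to $\varphi_m-\varphi_{m'}$, whose norm at $\eps_m$ is at most 2. Since $(1-K)\rho_m\to0$, letting $m\to\infty$ gives
\begin{equation}
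\tfrac12\le2\delta+C\limsup_m\|\varphi_m-\varphi_{m'}\|_{C^{n-1}(Q_0)} .
\end{equation}
This is false for $\delta<1/4$ and large $m'$, which proves Eq.~(\ref{eq:apriori}).

The repeated commutators of $K$ with $\tau\partial_\tau$ and $\beta\partial_\beta$ are uniformly bounded by Step 5. Applying Eq.~(\ref{eq:apriori}) to $\rho_M$, and then inductively to $\mathcal{D}\rho_M$, shows that Eq.~(\ref{eq:point}) holds uniformly in $M$. Integrating over $s$ and using Eq.~(\ref{eq:M2}) gives Eq.~(\ref{eq:unif}). The densities are precompact, both weak-$*$ and locally uniformly in the open quadrant. Their limit is fixed by the limit of $\Gamma_M$, since $\cL$ is injective. Dominated convergence in Eq.~(\ref{eq:psi}), with $\nu$ arbitrarily large, gives Eq.~(\ref{eq:limit}). \hfill$\square$

\medskip
This is a precise form of the duality observed in Ref.~\cite{Shi}. At any fixed $0<x<1$ the LFWFs vanish faster than every power of $1/M$. In the window $1-x=O(1/M)$, their transverse profile tends to a limit with no rescaling of $\vect{k}_T$.

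We turn to the valence distributions \cite{Diehl,Shi}. The unpolarized TMD is $(|\psi_0|^2+\vect{k}_T^2|\psi_1|^2)/(2\pi)^3$, and it inherits Eq.~(\ref{eq:limit}). For the GPDs, define
\begin{align}
O(x,\vect{Q})=\int\frac{d^2\vect{k}_T}{(2\pi)^3}\big[&\psi_0^*(x,\vect{k}_+^2)\psi_0(x,\vect{k}_-^2)\nonumber\\
+\,\vect{k}_+\!\cdot\vect{k}_-\,&\psi_1^*(x,\vect{k}_+^2)\psi_1(x,\vect{k}_-^2)\big],
\end{align}
with $\vect{k}_\pm=\vect{k}_T\pm\vect{Q}/2$. At zero skewness the heavier and lighter constituents have the GPDs $O(x,\bar x\vect{\Delta}_T)$ and $O(x,x\vect{\Delta}_T)$. Let $\mathcal{R}^2=-4\,\partial\ln O/\partial\vect{Q}^2$ at $\vect{Q}=0$. At fixed $x$, the mean squared impact parameters \cite{Burkardt} and their momentum-weighted sum are
\begin{align}
\langle\vect{b}_T^2\rangle^h&=x^2\mathcal{R}^2,\qquad
\langle\vect{b}_T^2\rangle^f=\frac{\omega^2}{M^2}\mathcal{R}^2,\nonumber\\
\langle r_E^2\rangle&\equiv x\langle\vect{b}_T^2\rangle^f+\bar x\langle\vect{b}_T^2\rangle^h=\frac{x\omega}{M}\mathcal{R}^2 .
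\end{align}
By Theorem~2, $\mathcal{R}^2$ has a finite positive limit at every $\omega$ where the $\Psi_i$ do not both vanish identically. At such $\omega$ the light-quark, energy and heavy-quark radii scale as $1$, $M^{-1/2}$ and $M^{-1}$. The $x$-integrated values for the $B$ meson in Ref.~\cite{Shi}, $0.47$, $0.14$ and $0.056$~fm, show the same ordering.

Equation~(\ref{eq:psi}) also bounds the spatial tails at finite mass. Fourier transformation to the transverse separation $\vect{z}$ replaces $e^{-s(\vect{k}_T^2+\cM^2)}$ by $e^{-\vect{z}^2/4s-s\cM^2}/4\pi s$, which is at most $e^{-\cM|\vect{z}|}/4\pi s$. The extra factor $|\vect{z}|$ in the $\psi_1$ term is absorbed by first increasing $\lambda_2$ slightly. With Eq.~(\ref{eq:point}), the impact parameter densities of the heavier and lighter constituents are thus bounded by
\begin{equation}
C(x)\,e^{-2\cM|\vect{b}_T|/\bar x}\quad\text{and}\quad C(x)\,e^{-2\cM|\vect{b}_T|/x}.
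\end{equation}
For the pole fits quoted in Sec.~\ref{sec:BSE}, Eq.~(\ref{eq:M2}) allows $\cM\ge0.42\sqrt x$~GeV for both $D$ and $B$, and $\cM\ge1.46\sqrt x$~GeV for $B_c$.

We finally consider $x\to1$ at finite $M$. Reference~\cite{Shi} assumes a power of $1-x$ there and fits its exponent at each $|\vect{k}_T|$. If the densities behave as a power, Eq.~(\ref{eq:main}) constrains the exponent and the transverse profile.

\head{Proposition.}Suppose that, for some $j$ with ${\rm Re}\,j>0$, the weighted $\rho_{ab}$ are functions bounded by $\tau^{{\rm Re}\,j-1}$ times an integrable function of $\beta$. Suppose also that $\tau^{1-j}\rho_{0b}\to\phi_b(\beta)$ and $\tau^{1-j}\rho_{1b}\to0$ as $\tau\to0$. Let $\hat\phi_b(Y)$ be the Laplace transform of $\phi_b$, let $h_b(\beta)$ be the density of $\sum_{b'}G_{bb'}\hat\phi_{b'}$, and let $Z=\lim_{p^2\to\infty}p^2\sigma_V^f$. Then, with $N=\beta+t$ and $r=t/N$,
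\begin{equation}\label{eq:edge}
\begin{pmatrix}\hat\phi_0\\ \hat\phi_1\end{pmatrix}
=Z\!\int\!\frac{d\beta\,dt}{(4\pi N)^2}\,\frac{e^{-r\beta Y}}{r^{\,j}}
\begin{pmatrix}(d+\bar d)\,h_1\\ \bar d\,\beta^2h_0/N\end{pmatrix},
\end{equation}
and as $x\to1$
\begin{equation}\label{eq:end}
\frac{\psi_i}{\omega^j}\to(-1)^i\frac{\cN Z}{j}\int_0^\infty d\beta\,\beta^jh_i(\beta)e^{-\beta\vect{k}_T^2}.
\end{equation}

\head{Proof.}The density of $M\sigma_V^f$ equals $Z$ at $\tau=0$. By Eq.~(\ref{eq:FG}), the density of $X\chi_{1b}$ is therefore $\tau^{j-1}[Zh_b+o(1)]$. Likewise $\varrho_{1b}=\tau^j[Zh_b/j+o(1)]$, while the densities of $\chi_{0b}$ and $Y\chi_{a1}$ are $o(\tau^{j-1})$. Dominated convergence in Eq.~(\ref{eq:psi}), with $\beta=sx$ as the variable, gives Eq.~(\ref{eq:end}).

Now multiply the equations for $\Gamma_{00}$ and $\Gamma_{01}$, in the form of Step 2, by $X^j$. Substitute $\tau=\tau'/X$ and let $X\to+\infty$. The region $\eps\tau>\beta+t$ is exponentially small, since $r\tau\ge Mt_0/2$ there. Elsewhere $r$ is at least half its value at $\tau=0$. Equation~(\ref{eq:class}) absorbs any power of $1/r$, so dominated convergence applies. Only terms with $X\chi_{1b}$ whose coefficient is nonzero at $\tau=0$ survive. They are $R[g(d+\bar d)](X\chi_{11})$ in $\Gamma_{00}$ and $R[g\bar ds\beta/N](X\chi_{10})$ in $\Gamma_{01}$. The $\tau'$ integral on the right is $r^{-j}$ times the one on the left, which gives Eq.~(\ref{eq:edge}). \hfill$\square$

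\medskip
Equation~(\ref{eq:edge}) is a one-dimensional eigenvalue problem for $j$. An analogous problem fixes the large-momentum exponent in the light front Yukawa model \cite{MCK}. The equation contains neither $M$ nor the heavy-quark mass, since $Z=1/Z_2$ is flavor independent in a mass-independent scheme. For a given interaction, the lighter quark thus determines the possible end-point exponents and their transverse profiles at every value of the heavy mass.

\section{CONCLUSION}\label{sec:con}

We have obtained the leading Fock-state LFWFs of flavor-asymmetric pseudoscalar mesons from the rainbow-ladder BSE without an ansatz, a truncation in moments or a numerical analytic continuation. They are the ray integrals (\ref{eq:psi}) of the solution of Eq.~(\ref{eq:main}). They reproduce every Euclidean moment, and a geometrically convergent iteration gives them pointwise. Their narrowness in $x$ and the finiteness of their transverse scale in the heavy-quark limit follow from the same equation.

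The results have four limits. We have not solved Eq.~(\ref{eq:main}) numerically, so we do not say how far the published curves lie from the exact ones. The conditions (\ref{eq:H}) and (\ref{eq:thr}) were checked for published pole fits, not for the numerical propagators of Ref.~\cite{Shi}. The regularization scale is arbitrary but fixed, also when $M\to\infty$, so the logarithms that accompany its removal are not treated. Finally, Theorem~1 allows singular behavior at $x=0$ and $x=1$, and the Proposition assumes a power law. For this reason the statements on parton distributions hold at fixed $x$ or $\omega$. Solving Eq.~(\ref{eq:edge}) is the natural next step toward their $x$-integrated versions.

\end{document}
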